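# Spin-Galvanic Photocurrents in Quantum Wells with Arbitrary Scattering

Claude

*Autonomous unpublished manuscript*

### ABSTRACT

The electric current of a thermalized, spin-polarized two-dimensional electron gas with $k$-linear spin splitting is calculated without a kinetic equation and without expanding in disorder or interactions. In the lowest non-vanishing order in the splitting, the whole current transient equals a Hall response of the same quantum well (QW) with the splitting switched off. For independent electrons in any static potential, and for non-degenerate carriers with any coupling to phonons, this response is the ordinary Hall effect. The spin-galvanic tensor is then fixed by measurable transport coefficients.

Two currents have to be distinguished. D'yakonov–Perel' relaxation drives a current governed by the Hall mobility, and Larmor precession drives one governed by the differential mobility. The steady open-circuit voltage at zero magnetic field therefore depends on scattering only through the Hall constant. The photocurrent in the Hanle geometry is proportional to the difference of the two mobilities and can vanish or change sign. The identity is extended to spin-flip scattering and, near the persistent spin helix, to all orders in the dominant spin-orbit constant.

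## 1 Introduction

Spin-orbit coupling ties the spin of a carrier to its motion and so allows a spin polarization to be read out electrically. In a gyrotropic QW, circularly polarized light produces a current in two ways, both reviewed by Ganichev and Prettl [1]. The circular photogalvanic effect (CPGE) arises in the act of absorption. The spin-galvanic effect persists after thermalization, for as long as the carriers stay polarized.

The latter effect was predicted by Ivchenko, Lyanda-Geller and Pikus, who identified both spin relaxation and Larmor precession as sources of current [2]. It was observed in [3] and became a standard probe of Rashba and Dresselhaus splittings [4]. The precession current has also been resolved in time [5].

In [1] the current per unit spin density is estimated as $Q\sim e(\beta/\hbar)\tau_p/\tau_s'$. Here $\beta$ is the spin-orbit constant, and $\tau_p$ and $\tau_s'$ are the momentum and spin-flip scattering times. Coefficients for this effect or its reciprocal are known in particular regimes: weak scattering [6,7], drift and diffusion [8], weak localization [9], hopping [10], and Boltzmann transport next to a ferromagnet [11]. Each calculation rests on its own model of transport.

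The closest antecedents of the present work are gauge arguments. Aleiner and Fal'ko [12] transformed weak spin-orbit coupling into opposite magnetic fields for the two spins, and Adagideli et al. [13] applied this to mesoscopic spin conductances. The corresponding electric and Lorentz forces underlie the kinetic theories of [8,14]. Tokatly and Sherman [15] related spin relaxation universally to spin diffusion. Damker, Böttger and Bryksin [16] connected the spin Hall coefficient of three-site hopping with the Hall mobility.

In the present paper the gauge argument is applied to the exact many-body evolution of a polarized gas. This gives the spin-galvanic current for any strength and anisotropy of spin-independent scattering. To our knowledge, the identity (12), the resulting law (9) and the extension (19) have not been obtained before in this generality.

Section 2 defines the transport coefficients, states the result, gives its physical picture and then derives it. Section 3 applies it to the geometries of optical orientation, treats electron-electron collisions and states the range of validity.

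## 2 Currents induced by a thermalized spin polarization

### 2.1 Spin splitting as a gauge potential

#### 2.1.1 Effective Hamiltonian

Carriers of charge $e$ (negative for electrons) and mass $m$ occupy a square sample of area $L^2$ with hard walls. Indices $i,j,k$ run over $x,y$, and $l$ runs over the three spin directions. Repeated indices are summed. For any growth direction, the coupling $\beta_{li}\hat\sigma_lk_i$ defines two vectors in spin space, $(\mathbf a_i)_l=m\beta_{li}/\hbar$. We take

$$
H=H[\mathbf a]+\hbar\boldsymbol\omega\cdot\hat{\mathbf S},\qquad
H[\mathbf a]=\sum_{n,i}\frac{[p_{n,i}+\mathbf a_i(\mathbf r_n)\cdot\hat{\boldsymbol\sigma}_n]^2}{2m}+W . \tag{1}
$$

Here $\hat{\mathbf S}=\sum_n\hat{\boldsymbol\sigma}_n/2$, and $\boldsymbol\omega$ is the Larmor frequency of an in-plane magnetic field. For uniform $\beta$, completing the square only shifts the chemical potential.

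The term $W$ contains the static potential, the electron-electron interaction, the phonons and their coupling to the carriers. It is arbitrary, except that it is invariant under time reversal and depends on the carriers only through their positions.

A spin rotation $U(\mathbf r)$ applied to every carrier commutes with $W$. It turns $H[\mathbf a]$ into $H[\mathbf b]$, where

$$
\mathbf b_i\cdot\hat{\boldsymbol\sigma}=U^\dagger(\mathbf a_i\cdot\hat{\boldsymbol\sigma})U-i\hbar\,U^\dagger\partial_iU . \tag{2}
$$

The current density $j_i=(e/L^2)\,d\langle\sum_nr_{n,i}\rangle/dt$ is unchanged by such a rotation, and it vanishes in every stationary state. For uniform $\mathbf a$, the Heisenberg equation for the spin density $\mathbf S=\langle\hat{\mathbf S}\rangle/L^2$ is

$$
\dot{\mathbf S}=\boldsymbol\omega\times\mathbf S+\frac1\hbar\,\mathbf a_i\times\mathbf I_i,\qquad
\mathbf I_i=\frac{1}{mL^2}\Big\langle\sum_n(\hat{\boldsymbol\sigma}_np_{n,i}+\mathbf a_i)\Big\rangle , \tag{3}
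$$

where $\mathbf I_i$ is the spin current.

#### 2.1.2 Transport coefficients of the spin-degenerate well

The reference problem is Eq. (1) with $\boldsymbol\omega=0$ and $\mathbf a_i=-eA^s_i(\mathbf r,t)\,\hat{\mathbf z}$. It contains no spin flips. Spin-up carriers feel an ordinary electric field $E^s$ and a perpendicular magnetic field $B^s$, and spin-down carriers feel the opposite fields. The gas is in equilibrium in the static field $B^s$, and $E^s$ is switched on at $t=0$. We need three responses:

$$
eI_i^z=\sigma^s_{ij}(t)E^s_j,\qquad
j_i=\eta_{ij}(t)E^s_jB^s,\qquad
j_i=2eS_z\,\mu^d_{ij}(t)E^s_j . \tag{4}
$$

The first is the spin conductivity at $B^s=0$. The second is the current bilinear in the two fields; for non-uniform fields we denote it by $\mathcal H_i[E^s,B^s]$. The third refers to $B^s=0$ and a small thermalized spin density $S_z$.

Symbols without a time argument denote dc values, with $L\to\infty$ taken before $t\to\infty$. For a conductor we define

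$$
\mu^H=\eta\,(\sigma^s)^{-1}\epsilon^{-1}, \tag{5}
$$

where $\epsilon$ is the antisymmetric matrix with $\epsilon_{xy}=1$.

We call the spin species *decoupled* if the current of each is unaffected by the fields and the population of the other. This holds for independent electrons in any static potential. It also holds to first order in the carrier density for any coupling to phonons.

Let $\sigma(B,n)$ be the ordinary conductivity at density $n$. Decoupled species carry the currents $\pm\frac12\sigma(\pm B^s,n\pm2S_z)E^s$, so that at all times

$$
\sigma^s=\sigma,\qquad \eta=\frac{\partial\sigma}{\partial B},\qquad \mu^d=\frac1e\frac{\partial\sigma}{\partial n}. \tag{6}
$$

The last derivative is taken at fixed scattering potential. By Onsager symmetry, the resistivity to first order in $B$ is $\sigma^{-1}-R_HB\epsilon$, where $R_H$ is the Hall constant. Inverting it gives $\eta=R_H\sigma\epsilon\sigma$, and hence

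$$
\mu^H=R_H\,\sigma . \tag{7}
$$

Thus $\mu^H$ and $\mu^d$ reduce to the usual Hall and differential mobilities, signs included.

### 2.2 Spin-galvanic effect

#### 2.2.1 Phenomenology

When the spin is the only slow variable, its non-equilibrium part obeys

$$
\dot{\mathbf S}=\mathbf G+\boldsymbol\omega\times\mathbf S-\Gamma\mathbf S . \tag{8}
$$

Here $\mathbf G$ is the generation rate of thermalized spin, and $\Gamma$ is the D'yakonov–Perel' relaxation tensor [17]. At $\boldsymbol\omega=0$ the current is $j_i=Q_{il}S_l$. We shall show that, to leading order in a uniform splitting,

$$
\boxed{\;j_i=\frac{2m}{\hbar}\,\beta_{lj}\Big[\mu^d_{ij}\,(\boldsymbol\omega\times\mathbf S)_l-\mu^H_{ij}\,(\Gamma\mathbf S)_l\Big].\;} \tag{9}
$$

#### 2.2.2 Microscopic model

Let $\mathbf h$ point along the polarization, with magnitude equal to the difference between the two chemical potentials. Define

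$$
e\boldsymbol{\mathcal E}_j=\frac1\hbar\,\mathbf a_j\times\mathbf h,\qquad
e\boldsymbol{\mathcal B}=\frac2\hbar\,\mathbf a_x\times\mathbf a_y . \tag{10}
$$

A spin turns as its carrier moves. In axes that follow this turning, a uniform polarization acquires a gradient, which acts as the spin-dependent electric field $\boldsymbol{\mathcal E}$. Rotations accumulated along $x$ and along $y$ do not commute, and their mismatch acts as the magnetic field $\boldsymbol{\mathcal B}$.

Both fields reverse with the spin, so the Hall currents of the two species add. This two-step picture is known [8,10,18]. The next section shows that it is quantitatively exact at leading order for every $W$.

#### 2.2.3 Microscopic theory

The thermalized polarized gas is prepared at $t=0$ in the state

$$
\rho_0\propto\exp\big[-(H-\mathbf h\cdot\hat{\mathbf S}-\zeta\hat N)/k_BT\big] \tag{11}
$$

and then evolves with $H$. We keep terms linear in $\mathbf h$. Without splitting the induced spin density is $\chi\mathbf h$, with $\chi=\frac14\partial n/\partial\zeta$ for decoupled species.

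We count $\mathbf a$ as being of order $\lambda$ and $\boldsymbol\omega$ as being of order $\lambda^2$, so that precession and relaxation are comparable. For every sample, every $W$ and every fixed $t$,

$$
j_i(t)=\eta_{ij}(t)\,\boldsymbol{\mathcal E}_j\cdot\boldsymbol{\mathcal B}
+2\mu^d_{ij}(t)\,\mathbf a_j\cdot(\boldsymbol\omega\times\chi\mathbf h)+O(\lambda^4), \tag{12}
$$

$$
\dot{\mathbf S}(t)=\boldsymbol\omega\times\chi\mathbf h+\frac{\sigma^s_{ij}(t)}{e\hbar}\,\mathbf a_i\times\boldsymbol{\mathcal E}_j+O(\lambda^3). \tag{13}
$$

The derivation has five steps. In the first three, $\boldsymbol\omega=0$.

*Rotating frame:* Write $H=(H[\mathbf a]-\mathbf h\cdot\hat{\mathbf S})+\mathbf h\cdot\hat{\mathbf S}$, and remove the last term with the transformation $\exp(i\mathbf h\cdot\hat{\mathbf S}t/\hbar)$. Neither $\rho_0$ nor the current changes. The Hamiltonian becomes $H[\mathbf a(t)]-\mathbf h\cdot\hat{\mathbf S}$, where $\dot{\mathbf a}_j=\mathbf a_j\times\mathbf h/\hbar$. Therefore

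$$
\mathbf a_j(t)=\mathbf a_j+et\,\boldsymbol{\mathcal E}_j+O(h^2). \tag{14}
$$

If $\mathbf a$ did not rotate, $\rho_0$ would be stationary and would carry no current for any $\mathbf h$. To first order in $\mathbf h$ we may therefore drop $-\mathbf h\cdot\hat{\mathbf S}$ from both the state and the Hamiltonian. The current is the linear response of the equilibrium state of $H[\mathbf a]$ to the perturbation (14). This holds to all orders in $\mathbf a$, uniform or not.

*Reduction to a Hall response:* Suppose that a static rotation (2) transforms $\mathbf a$ into a small potential $\mathbf b(\mathbf r)$. It transforms the perturbation into $\boldsymbol{\mathcal E}'_j(\mathbf r)$, defined by $\boldsymbol{\mathcal E}'_j\cdot\hat{\boldsymbol\sigma}=U^\dagger(\boldsymbol{\mathcal E}_j\cdot\hat{\boldsymbol\sigma})U$.

Expand the current in $\mathbf b$. Each term is invariant under a common global rotation of $\mathbf b$ and $\boldsymbol{\mathcal E}'$. The term of order zero is linear in a vector, so it vanishes. The first-order term is bilinear in two vectors, so its kernel is proportional to $\delta_{ll'}$.

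This kernel can be evaluated with both vectors along $z$, which is the reference problem of section 2.1.2. There, ordinary gauge invariance allows $\mathbf b$ to enter only through its curl. Hence

$$
j_i=\sum_l\mathcal H_i[\mathcal E'^{\,l},\mathcal B'^{\,l}]+O(\mathcal E b^2),\qquad
e\boldsymbol{\mathcal B}'=-(\partial_x\mathbf b_y-\partial_y\mathbf b_x). \tag{15}
$$

*Uniform splitting:* Following [12], take $U=e^{-X}$ with $X=ir_k\mathbf a_k\cdot\hat{\boldsymbol\sigma}/\hbar$, and put $\hat a_i=\mathbf a_i\cdot\hat{\boldsymbol\sigma}$. Through second order, the two terms of Eq. (2) are $\hat a_i+[X,\hat a_i]$ and $-\hat a_i-\frac12[X,\hat a_i]$. Their sum gives

$$
\mathbf b_i=-\frac{r_k}{\hbar}\,\mathbf a_k\times\mathbf a_i+O(\lambda^3). \tag{16}
$$

Thus $\boldsymbol{\mathcal B}'=\boldsymbol{\mathcal B}+O(\lambda^3)$ and $\boldsymbol{\mathcal E}'_j=\boldsymbol{\mathcal E}_j+O(\lambda^2)$. Substitution into Eq. (15) gives the first term of Eq. (12) and shows that all lower orders vanish.

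*Larmor precession:* No current flows at $\mathbf a=0$, so the only remaining contribution through order $\lambda^3$ is linear in both $\mathbf a$ and $\boldsymbol\omega$. The state (11) is the equilibrium state of $H[\mathbf a]-\mathbf g\cdot\hat{\mathbf S}$, with $\mathbf g=\mathbf h-\hbar\boldsymbol\omega$. In the frame rotating with $\boldsymbol\omega$ it evolves under $H[\mathbf a(t)]$, where now $\dot{\mathbf a}_j=\mathbf a_j\times\boldsymbol\omega$.

At $\mathbf a=0$ this problem is invariant under spin rotations about the unit vector $\hat{\mathbf g}$. To first order in $\mathbf a$, only the component $\hat{\mathbf g}\cdot\mathbf a_j(t)$ can therefore contribute, and we again have the reference problem.

The initial value of this component is a constant vector potential and can be removed. Its time derivative is the field $eE^s_j=\mathbf a_j\cdot(\boldsymbol\omega\times\hat{\mathbf g})+O(\omega^2)$. The third response in Eq. (4), with $S_z=\chi g$, gives $j_i=2\mu^d_{ij}(t)\,\mathbf a_j\cdot(\boldsymbol\omega\times\chi\mathbf g)$. Since $\boldsymbol\omega\times\mathbf g=\boldsymbol\omega\times\mathbf h$, this completes Eq. (12).

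*Spin relaxation:* By Eq. (3), we need $\mathbf I_i$ at $\boldsymbol\omega=0$ through first order in $\mathbf a$. The stationary state in the frame (14) contributes nothing. Its spin current linear in $\mathbf h$ is forbidden by time reversal. At $\mathbf h=0$, each component of $\mathbf a$ acts separately as a removable constant potential.

What remains is the response $e\mathbf I_i=\sigma^s_{ij}(t)\boldsymbol{\mathcal E}_j$. Rotating back changes it only at order $h^2$, and Eq. (13) follows.

#### 2.2.4 Large samples and long times

Equations (12) and (13) are identities between Taylor coefficients in each finite sample. Passing to the dc law (9) uses two assumptions.

*Large samples:* We assume, as is usual in perturbation theory, that the expansion in $\lambda$ commutes with $L\to\infty$. For independent electrons on a lattice at $T>0$, the required uniform bound can be proved. Let $\mathbf a$ enter through path-ordered spin rotations on the bonds. This preserves Eq. (2), and Eq. (3) holds with $\mathbf I_i=L^{-2}\langle\partial H/\partial\mathbf a_i\rangle$, so the derivation above applies. In terms of one-particle operators,

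$$
j=L^{-2}\,\mathrm{Tr}\big[\hat J\,e^{-iH_1t/\hbar}f(H_1-\mathbf h\cdot\hat{\boldsymbol\sigma}/2)\,e^{iH_1t/\hbar}\big],
$$

where $f$ is the Fermi function. Its argument differs from the spin-degenerate Hamiltonian $H_0$ by an operator $Y$ that is holomorphic in $\lambda$ and $\mathbf h$. For $|\lambda|\le1$ we have $\|Y\|\le c(|\lambda|+|h|)$, with $c$ independent of $L$ and of the potential.

For $\|Y\|\le\pi k_BT/2$, the Matsubara series with $\nu_n=(2n+1)\pi k_BT$ gives

$$
\|f(H_0+Y)-f(H_0)\|\le k_BT\sum_n 2\|Y\|/\nu_n^2\le\pi/4 .
$$

The evolution operators are bounded by $e^{c|\lambda|t/\hbar}$, the current operator $\hat J$ is bounded, and the trace has $O(L^2)$ terms. Thus $j$ is holomorphic and bounded in a fixed complex neighbourhood of the origin. Cauchy's estimate bounds the remainder of Eq. (12) uniformly in $L$ and in the potential.

*Long times:* We assume that the spin is the only slow variable, as the relation $j=QS$ itself presupposes. Precisely, we assume $\mathbf S(t)=e^{-\Lambda t}Z\mathbf h$ and $j(t)=\tilde Qe^{-\Lambda t}Z\mathbf h$ up to transients. The matrices $\Lambda$, $Z$ and $\tilde Q$ have expansions in $\lambda$, and in each order the transients and their time derivatives decay.

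At order zero the spin is conserved, so $\Lambda^{(0)}=0$ and $Z^{(0)}=\chi$. Letting $t\to\infty$ in Eq. (13) gives $\Lambda^{(1)}=0$ and fixes $\Lambda^{(2)}$. Equation (12) then shows, order by order, that $\tilde Q$ starts at $\lambda^3$ with the dc value of its right-hand side. The terms containing $\boldsymbol\omega$ are those of Eqs. (8) and (9). With $\mathbf h=\mathbf S/\chi$, the others are

$$
\Gamma\mathbf S=-\frac{\sigma^s_{kj}}{e\hbar}\,\mathbf a_k\times\boldsymbol{\mathcal E}_j,\qquad
Q_{il}S_l=\eta_{ij}\,\boldsymbol{\mathcal E}_j\cdot\boldsymbol{\mathcal B}. \tag{17}
$$

The first relation is the known connection between spin relaxation and spin diffusion [15]. Using $\mathbf a_i\times\mathbf a_k=\epsilon_{ik}\,\mathbf a_x\times\mathbf a_y$, it implies

$$
-2\,\mathbf a_i\cdot\Gamma\mathbf S=(\epsilon\sigma^s)_{ij}\,\boldsymbol{\mathcal E}_j\cdot\boldsymbol{\mathcal B}. \tag{18}
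$$

Eliminating $\boldsymbol{\mathcal E}_j\cdot\boldsymbol{\mathcal B}$ and using Eq. (5), we obtain $Q_{il}S_l=-2\mu^H_{ij}\,\mathbf a_j\cdot\Gamma\mathbf S$. This establishes Eq. (9).

### 2.3 Spin-flip scattering and strong splitting

Consider a (001)-grown QW with $x\parallel[1\bar10]$ and $y\parallel[110]$, whose coupling is $\beta_{xy}\hat\sigma_xk_y+\beta_{yx}\hat\sigma_yk_x$. The spin-flip amplitude used in [1] is

$$
v(\mathbf k-\mathbf k')[\hat\sigma_x(k_y+k_y')-\hat\sigma_y(k_x+k_x')].
$$

This is the matrix element of a position-dependent Rashba term, so it is included in Eq. (1).

Let $\beta_{xy}=u(\mathbf r)$ be small. Let $\beta_{yx}$ have an arbitrary mean value $\hbar^2q/2m$ and fluctuations of order $u$. At $u=0$ the system supports a persistent spin helix and conserves $S_y$. For $\mathbf h\parallel y$ we have $\boldsymbol{\mathcal E}_x=0$ and $e\boldsymbol{\mathcal E}_y=(muh/\hbar^2)\hat{\mathbf z}$.

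Apply Eq. (15) with $U=\exp(-iqx\hat\sigma_y/2)$, which removes the mean of $\beta_{yx}$. Its fluctuations give a field $\boldsymbol{\mathcal B}'$ along $y$. This is orthogonal to $\boldsymbol{\mathcal E}'$ and drops out. The scalar term $a^2/2m$ in Eq. (1) affects the current only at order $u^3$.

Represent each vector in the $xz$ plane by the complex number $V_x+iV_z$. The rotation multiplies this number by $e^{iqx}$, so

$$
e\mathcal E_y'=\frac{imh}{\hbar^2}\,ue^{iqx},\qquad e\mathcal B'=-\frac m\hbar\,\partial_x(ue^{iqx}).
$$

Now average over a homogeneous ensemble invariant under $\mathbf r\to-\mathbf r$, taking $u$ to be independent of the scalar disorder. Let $\eta_{xy}(t;\mathbf K)$ be the Hall response to $E_y^s\propto e^{i\mathbf K\cdot\mathbf r}$ and $B^s\propto e^{-i\mathbf K\cdot\mathbf r}$. By the symmetry of the ensemble it is real and even in $\mathbf K$.

Equation (15) becomes $j_x=\sum_{\mathbf K}\eta_{xy}(t;\mathbf K)\,\mathrm{Re}(\mathcal E'_{y,\mathbf K}\mathcal B'^{\,*}_{\mathbf K})$. With $C(\mathbf K)$ denoting the Fourier transform of $\langle u(\mathbf r)u(0)\rangle$, this gives

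$$
j_x(t)=-\frac{m^2S_y}{e^2\hbar^3\chi}\int\frac{d^2K}{(2\pi)^2}\,C(\mathbf K-q\hat{\mathbf x})\,K_x\,\eta_{xy}(t;\mathbf K)+O(u^3). \tag{19}
$$

The result holds to all orders in $q$. The mean of $u$ gives the D'yakonov–Perel' current, with the Hall response taken at the helix wavevector.

The fluctuations of $u$ give the spin-flip current. At small $q$ it scales as $\beta_{yx}u^2$, like the estimate in [1]. However, it vanishes for every $q$ if $C$ is flat over the relevant wavevectors, because $K_x\eta_{xy}$ is odd. A dependence on the correlation length was found for weak scattering in [7]. Equation (19) determines it at any strength of scalar disorder and interactions.

## 3 Results and discussion

Sections 3.1–3.3 concern decoupled spin species and uniform splitting.

### 3.1 General features

For a (001)-grown QW, Eqs. (10) and (17) give

$$
\begin{pmatrix}Q_{xy}\\Q_{yx}\end{pmatrix}
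=-\frac{8m^3\beta_{xy}\beta_{yx}}{e^2\hbar^5}\,
\frac{\partial\sigma_{xy}/\partial B}{\partial n/\partial\zeta}
\begin{pmatrix}\beta_{xy}\\\beta_{yx}\end{pmatrix}. \tag{20}
$$

The cubic dependence on $\beta$ is familiar from particular models [8,10]. Equation (20) supplies the coefficient for band transport, hopping and polaron transport alike. The ratio $Q_{xy}/Q_{yx}=\beta_{xy}/\beta_{yx}$ survives any anisotropy of scattering, because $\partial\sigma/\partial B$ is antisymmetric. A potential that reverses the Hall effect also reverses the spin-galvanic current, even though $\beta$ is unchanged.

The first three steps of section 2.2.3 did not use time reversal. The expression for $Q_{xy}$ therefore also holds for independent electrons in a perpendicular field with negligible Zeeman splitting, with $\partial/\partial B$ taken at fixed $\zeta$. On a quantum Hall plateau $\chi Q_{xy}$ vanishes. Across a spin-degenerate transition $\sigma_{xy}$ changes by $e^2/\pi\hbar$, so that, independently of disorder,

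$$
\Big|\int\chi\,Q_{xy}\,dB\Big|=\frac{2m^3|\beta_{yx}|\beta_{xy}^2}{\pi\hbar^6}.
$$

### 3.2 Optical orientation at zero magnetic field

Under steady illumination $\Gamma\mathbf S=\mathbf G$. By Eqs. (7) and (9), the electric field that cancels the spin-galvanic current in an open circuit is

$$
E_i=\frac{2m}{\hbar}\,R_H\,\beta_{li}\,G_l . \tag{21}
$$

Neither a relaxation time nor the anisotropy of the conductivity appears. Once the CPGE has been separated off, for example spectrally [1], known values of $\mathbf G$ and $R_H$ give the absolute spin-orbit constants.

For example, macroscopic insulating holes in a sheet leave $R_H$ unchanged [19], and so does the leading weak-localization correction [20]. At given $\mathbf G$ neither alters the voltage, although both reduce $\sigma$. For the perforated sheet, using the drift mobility $\sigma/ne$ in Eq. (9) would overestimate the current by the inverse of the conducting area fraction.

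By Onsager reciprocity, an applied field $E$ generates spin at the rate $\chi Q^{T}E$. For invertible $\Gamma$, the current-induced polarization is therefore $\mathbf S=-2\chi R_H\,\mathbf a_ij_i$. Setting $\chi=m/4\pi\hbar^2$ and $R_H=1/ne$ recovers Edelstein's value [6].

### 3.3 Optical orientation in an in-plane magnetic field

In the geometry of [3], light is normally incident on a (001)-grown QW of $C_{2v}$ symmetry, so $\mathbf G\parallel z$. Take $\boldsymbol\omega\parallel x$, and let $\tau_y,\tau_z$ be the spin relaxation times. Equation (8) gives $S_y=-\omega\tau_yS_z$ and $S_z=S_{0z}/(1+\omega^2\tau_y\tau_z)$, where $S_{0z}=G\tau_z$.

Precession and relaxation of $S_y$ balance each other, so the two terms of Eq. (9) are of the same order:

$$
j_x=\frac{2m\beta_{yx}}{\hbar}\,(\mu^H_{xx}-\mu^d_{xx})\,\frac{\omega S_{0z}}{1+\omega^2\tau_y\tau_z}
=\Big(1-\frac{\mu^d_{xx}}{\mu^H_{xx}}\Big)Q_{xy}S_y . \tag{22}
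$$

The Hanle line shape used in [1] is preserved. Its amplitude, however, cannot be obtained by inserting $S_y$ into the zero-field relation $j=QS$.

Consider weak isotropic scattering with $\tau_p\propto\varepsilon^\nu$. In a degenerate gas $\sigma\propto n^{1+\nu}$ and $R_H=1/ne$, so the factor $1-\mu^d/\mu^H$ equals $-\nu$. In a non-degenerate gas $\sigma\propto n$, and the factor equals $1-1/r_H$, where $r_H$ is the Hall factor.

For $\nu=1$, the non-degenerate Hall factor is $3/2$. The factor then passes from $-1$ to $+1/3$ as degeneracy is lifted, and the photocurrent reverses. For $\nu=0$ the two currents cancel, and a signal requires a further mechanism such as spin-flip scattering.

### 3.4 Electron-electron collisions

With interactions, Eq. (9) holds with the spin-resolved coefficients (4) and (5). We evaluate them in two cases.

*Uniform friction:* Suppose that momentum is lost only through a force $-m\mathbf v/\tau$ on each carrier, and let the pair interaction be arbitrary. Since $m\sum_nv_{n,i}=\sum_np_{n,i}+2\mathbf a_i\cdot\hat{\mathbf S}$, momentum balance during free decay gives

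$$
j_i+\tau\frac{dj_i}{dt}=\frac{2e\tau}{\hbar}\,\beta_{li}\,\dot S_l \tag{23}
$$

to all orders in $\beta$. The same balance in the reference problem gives $\mu^d=e\tau/m$ and $\eta=(e\tau/m)\epsilon\sigma^s$, so $\mu^H=e\tau/m$. Equation (23) thus checks the signs and factors of Eq. (9) without using gauge transformations. It also agrees with the conversion length $\beta\tau/\hbar$ of [8].

*Isotropic Boltzmann equation:* Write $f_\pm=f_0-f_0'(\phi_c\pm\phi_s)$. The charge and spin collision operators $C_c$ and $C_s$ are symmetric in the scalar product $(\phi,\psi)=2L^{-2}\sum_{\mathbf k}(-f_0')\phi\psi$. Define $C_{c,s}^{-1}\mathbf v=\tau_{c,s}(\varepsilon)\mathbf v$ and $\langle F\rangle=(m/n)(v_x,Fv_x)$.

A field $E^s$ along $y$ gives $\phi_s=eE^s\tau_sv_y$. The Lorentz force then gives $C_c\phi_c=(e^2E^sB^s/m)\tau_sv_x$. Hence $\sigma^s=ne^2\langle\tau_s\rangle/m$ and $\eta_{xy}=ne^3\langle\tau_c\tau_s\rangle/m^2$. It follows that

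$$
\mu^H=\frac em\frac{\langle\tau_c\tau_s\rangle}{\langle\tau_s\rangle},\qquad
\Big|\frac{\mu^H}{\mu}-1\Big|\le\sqrt{(r_c-1)(r_s-1)} . \tag{24}
$$

Here $\mu=e\langle\tau_c\rangle/m$ and $r_{c,s}=\langle\tau_{c,s}^2\rangle/\langle\tau_{c,s}\rangle^2$. The bound is the Cauchy–Schwarz inequality for the covariance of $\tau_c$ and $\tau_s$. In particular, if the ordinary Hall factor $r_c$ equals one, Eq. (21) remains valid however strong the spin Coulomb drag is.

### 3.5 Range of validity

Equation (12) requires no model of scattering. Its steady-state consequences require the assumptions of section 2.2.4, and the first of these has been justified here only for independent lattice electrons. Physically, the assumptions mean that spin relaxation is slower than the processes that establish dc transport, including energy relaxation and dephasing.

Except in Eqs. (19) and (23), the results are of leading order in the splitting. Terms cubic in $k$, non-parabolicity and hyperfine coupling are not part of Eq. (1). The CPGE, which flows before thermalization, is an additional contribution.
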